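\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Quantum Fokker--Planck equation with rough data]{Nonlinear quantum Fokker--Planck equation with rough data of large amplitude}
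\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the quantum Fokker--Planck equation with self-consistent density, velocity, and temperature in three dimensions. Global solutions are known for small $H^4$ perturbations of nondegenerate equilibria. We construct global solutions, converging to an arbitrary Fermi--Dirac or Bose--Einstein equilibrium, from bounded measurable data with tails $|p|^{-m}$, $m>5$. The data may have large amplitude, large $L^2$ norm, and vacuum regions: only a coarse-grained average of the perturbation has to be small. The solutions become classical after an arbitrarily short layer. They are unique if $m>6$ and the data are bounded below on a velocity ball and have small jumps. For Gaussian tails we find the decay rate of every spatial derivative for every negative Besov index, and show that the rate saturates at the index $5/2$. Finally, we prove that for bosons smallness cannot be removed: there are smooth perturbations, arbitrarily small in $L^2$, that blow up in finite time.
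\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fokker--Planck operators whose coefficients are moments of the unknown are among the simplest diffusive collision models with the conservation laws and the $H$-theorem of the Landau operator. For classical particles, solutions near a Maxwellian were obtained in Sobolev spaces in \cite{Cho16,LY21}, and weak solutions with a fixed collision frequency in \cite{CHY}. Song \cite{Son26} recently treated the classical model in a bounded domain, for small weighted $L^\infty$ perturbations of radial homogeneous states; uniqueness is left open there. Rough data for a model with density-dependent collision frequency were considered in \cite{IM21,AZ24}.

For the Landau equation we refer to \cite{KGH20,CM24} for small bounded perturbations, to \cite{CNY25} for critical spaces, and to \cite{HST20} for large rough data that are bounded below on a ball of phase space. Uniqueness of weak solutions to the non-cutoff Boltzmann equation is studied in \cite{DS26}. For the cutoff Boltzmann equation, data of large amplitude that are small in an integral sense go back to \cite{DHWY17}.

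Quantum Fokker--Planck equations with prescribed coefficients were studied in \cite{NS07,APT26}, among others. For bosons, finite-time blow-up is known in spatially homogeneous models \cite{Tos12,EV14}. For fermions, Golding and Henderson \cite{GH26} constructed global smooth solutions of the inhomogeneous Landau--Fermi--Dirac equation with Coulomb potential for large data.

\subsection{Nonlinear quantum Fokker--Planck equation}

We consider the equation introduced by Choi, Hwang, and Hyun \cite{CHH26},
\begin{equation}\label{main}
\partial_tf+p\cdot\nabla_xf=\rho\nabla_p\cdot\{\Theta\nabla_pf+(p-u)F(f)\},\qquad (x,p)\in\R^3\times\R^3,
\end{equation}
where $F(z)=z(1+\sigma z)$, $\sigma=\hbar\kappa$, $\hbar>0$, with $\kappa=1$ for bosons and $\kappa=-1$ for fermions, and
\[
\rho=\int f\rd p,\qquad u=\frac{\int pF(f)\rd p}{\int F(f)\rd p},\qquad \rho\Theta=\frac13\int|p-u|^2F(f)\rd p .
\]
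We fix an equilibrium
\[
\cF=(e^{|p|^2/2+\theta_0}-\sigma)^{-1},\qquad \theta_0\in\R,\quad \sigma<e^{\theta_0},
\]
and write $\mu=F(\cF)$ and $h=f-\cF$. The condition $\sigma<e^{\theta_0}$ only says that $\cF$ is positive and bounded. It is void for fermions.

The main theorem of \cite{CHH26} assumes $\theta_0>0$ and $\hbar e^{-\theta_0}<1$ for both statistics. It gives a unique global solution if $g_0=h_0/\sqrt\mu$ is small in $H^s(\R^6)$, $s\ge4$. If also $g_0\in L^2_p\dot H^{-\tilde s}_x$ with $0<\tilde s<\frac32$, it gives $\|\nabla^l_xg(t)\|_{L^2}^2\le Ct^{-l-\tilde s}$ for $l\le s-1$, by the method of \cite{GW12}. The hydrodynamic limit is derived in the same class in \cite{CHH26b}. We know of no other result on the Cauchy problem for \eqref{main}.

\subsection{Main results}

Fix $m>5$ and $\frac72<k<m-\frac32$. We write $|v|_k=\|\jp^kv\|_{L^2_p}$ and $\|v\|_k=\|\jp^kv\|_{L^2_{x,p}}$, and call the latter space $L^2_k$. For $M\ge1$ let
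\[
\cK_M=\{\varphi=\varphi(p):\ 0\le\varphi\le M\jp^{-m},\ \ 1+\sigma\varphi\ge1/M\}.
\]
The condition $m>5$ is exactly what makes the energy finite on $\cK_M$. The last inequality keeps fermions away from saturation, where $u$ is undefined. We say that a function \emph{has values in} $\cK_M$ if almost all its velocity profiles belong to $\cK_M$. Finally, set
\[
[v]=\|e^{\Delta_{x,p}}v\|_{L^\infty(\R^6)},\qquad
\operatorname{jump}(v)=\lim_{r\to0}\sup_{|z|\le r}\|v(\cdot+z)-v\|_{L^\infty(\R^6)} .
\]
The coarse-grained norm $[v]$ is dominated by every $L^q$ norm and by every $H^{-N}$ norm. Solutions are understood in the sense of Definition \ref{def}. They are called \emph{classical} where $f$, $(\partial_t+p\cdot\nabla_x)f$, and $\nabla_p^2f$ are continuous.

\begin{theorem}\label{T1}
For all $M\ge1$ and $t_0,\delta>0$ there is $\e>0$ with the following property. Let $f_0$ have values in $\cK_M$, and let
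\[
\|h_0\|_k\le M,\qquad [h_0]\le\e .
\]
\begin{enumerate}[\rm(i)]
\item A global solution exists, and every local solution extends to a global one. Every global solution has values in $\cK_{M'}$ for some $M'=M'(M)$, is classical for $t>t_0$, and satisfies
\[
\sup_{t\ge0}\|h(t)\|_k\le M',\qquad\sup_{t\ge t_0}\|h(t)\|_{L^\infty}\le\delta,\qquad \lim_{t\to\infty}\big(\|h(t)\|_k+\|h(t)\|_{L^\infty}\big)=0 .
\]
\item If $f_0\ge1/M$ for $|p|\le1$, the solutions are classical for all $t>0$. If moreover $m>6$ and $\operatorname{jump}(f_0)\le\e$, the solution is unique.
\end{enumerate}
\end{theorem}

For instance, $f_0$ may be arbitrary, subject to the bounds, on a set of small measure, or it may oscillate rapidly with amplitude of order one. Part (ii) covers all $g_0\in L^2$ that are small in $L^\infty$, with no continuity, and hence all the data of \cite{CHH26}.

Below, $\hat v(\xi)=\int e^{-ix\cdot\xi}v\rd x$, and $U_0=\int(1,p,|p|^2)h_0\rd p$.

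\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, assume that $e^{\beta_0|p|^2}h_0\in L^2\cap L^\infty$ for some $\beta_0>0$, and that for some $\tilde s\ge0$
\begin{equation}\label{besov}
\|e^{\beta_0|p|^2}\hat h_0\|_{L^2(\{|\xi|\le r\}\times\R^3)}\le Cr^{\tilde s},\qquad 0<r\le1 .
\end{equation}
Let $f$ be any global solution, $g=h/\sqrt\mu$, and $l\ge0$ any integer. For all large $t$ the following hold.
\begin{enumerate}[\rm(i)]
\item $\|\nabla_x^lg(t)\|_{L^2}^2\le C_l\,t^{-l-\min\{\tilde s,5/2\}}$.
\item If $0<\tilde s<\frac52$ and $\|\hat U_0\|_{L^2(|\xi|\le r)}\ge cr^{\tilde s}$ for all small $r$, then $\|\nabla_x^lg(t)\|_{L^2}^2\ge c_l\,t^{-l-\tilde s}$.
\item There are arbitrarily small Schwartz data, with $\hat h_0=0$ near $\xi=0$, for which $\|\nabla_x^lg(t)\|_{L^2}^2\ge c_l\,t^{-l-5/2}$.
\end{enumerate}
\end{theorem}

Condition \eqref{besov} is weaker than the $\dot H^{-\tilde s}$ condition, and for $\tilde s=\frac32$ it includes integrable data. Parts (ii) and (iii) show that the exponent in (i) is optimal for every $\tilde s>0$. The index $\frac52$ is familiar from the Navier--Stokes equations \cite{MS01} and appears for the Boltzmann equation in \cite{SS14}.

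One would like to have Theorem \ref{T1} with no smallness at all. For bosons this is false.

\begin{theorem}\label{T3}
Let $\kappa=1$ and $0\le\phi\in C_c^\infty(\R^6)$, $\phi\not\equiv0$. There are $\lambda_0,C$ such that, for $\lambda\ge\lambda_0$ and $\ell\ge1/\lambda$, the solution with datum
\[
f_0=\cF+\lambda\,\phi(x/\ell,p)
\]
has a lifespan $T_{\max}\le C/(\lambda\log^2\lambda)$, and $\|\jp^mf(t)\|_{L^\infty}\to\infty$ as $t\to T_{\max}$.
\end{theorem}

For $\ell=1/\lambda$ we have $\|g_0\|_{L^2}=C\lambda^{-1/2}$. Thus, for bosons, $\e$ in Theorem \ref{T1} must depend on the amplitude.

\begin{remark}
Two questions are not settled here. The first is global regularity for arbitrary fermionic data. The argument of \cite{GH26} relies on the Coulomb potential, whereas the collision frequency $\rho$ in \eqref{main} is not controlled by the Pauli bound. The second is uniqueness for data with vacuum or with large jumps.
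\end{remark}

We now describe the proofs. The diffusion coefficient $\rho\Theta$ vanishes in vacuum, and our data need not be bounded below on any open set, so the mass-spreading barriers of \cite{HST20,GH26} cannot be started. We use instead a De Giorgi iteration that does not assume ellipticity. At each step the averaging lemma shows that the set where the diffusion degenerates is superlinearly small. The comparison with Kolmogorov's equation in this iteration follows \cite{PP04,GIMV19}. A compactness argument of the type in \cite{Lio94}, with a strong trace argument in the spirit of \cite{Vas01}, then turns weak smallness into uniform smallness. For large times we split off the tail as in \cite{Caf80,GMM17} and use a Lyapunov functional of Kawashima type \cite{Kaw90}. The decay rates come from Fourier splitting \cite{Sch85} and two Chapman--Enskog correctors. The blow-up comes from a lower bound on the entropy production of dense bosonic states.

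\subsection{Organization of the paper}

Section \ref{s2} defines solutions and collects their basic estimates. Section \ref{s3} removes the vacuum. The linearized operator is analyzed in Section \ref{s4}. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{s5}, \ref{s6}, and \ref{s7}. Appendix \ref{app} contains the compactness lemma and the local construction.

\section{Bounded solutions and their structural properties}\label{s2}

This section contains the estimates that hold without smallness. From now on $\nabla$ and $\Delta$ act in $p$, $\sT=\partial_t+p\cdot\nabla_x$, and $\|\cdot\|$ is the $L^2$ norm. Constants may depend on the equilibrium, on $m$ and $k$, and on the bound $M$, which we take so large that $\cF\in\cK_M$. We put $\eta=F'(\cF)$ and $\bar\rho=\int\cF\rd p$. Then
\[
\mu\simeq e^{-|p|^2/2},\qquad \nabla\cF=-p\mu,\qquad\nabla\mu=-p\eta\mu,\qquad\int|p|^2\mu\rd p=3\bar\rho .
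\]

\subsection{Macroscopic fields and the notion of solution}

Set $A=\rho\Theta$ and $b=\rho(p-u)$, with $A=0$ and $b=0$ where $\rho=0$. We call $(\rho,A,\rho u)$ the fields.

\begin{lemma}\label{fields}
On $\cK_M$ the fields are bounded and continuous for the norm of $L^1(\jp^2\rd p)$. They satisfy a Lipschitz estimate in this norm whenever one of the two profiles has density at least $c>0$. Moreover,
\begin{equation}\label{sub}
A\ge c\rho^{5/3}\langle u\rangle^2,\qquad |b|\le C\rho^{1/6}\sqrt A\,\jp .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tilde\rho,j,e)=\int(1,p,|p|^2)F(f)\rd p$. Then $\rho/M\le\tilde\rho\le C\rho$, $\rho u=\rho j/\tilde\rho$, and $0\le3A=e-|j|^2/\tilde\rho\le e$. This gives boundedness and continuity. The fields are smooth functions of the moments where $\rho\ge c/2$, and two profiles with densities $\ge c$ and $\le c/2$ are at distance $\ge c/2$. This gives the Lipschitz estimate.

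For $r\le\frac12$ we have $F(f)\le C\langle u\rangle^{-3}$ on the ball $|p-u|\le r\langle u\rangle$, so the integral of $F(f)$ over this ball is at most $Cr^3$. For $r=c\tilde\rho^{1/3}$ it is at most $\tilde\rho/2$. Hence $3A\ge\frac12\tilde\rho r^2\langle u\rangle^2$, and \eqref{sub} follows.
\end{proof}

The norm of $L^1(\jp^2\rd p)$ is dominated by $|\cdot|_k$. By interpolation, there is $\gamma\in(0,1)$ such that
\begin{equation}\label{interp}
|\varphi_1-\varphi_2|_k\le C\|\varphi_1-\varphi_2\|_{L^\infty}^\gamma\qquad\text{on }\cK_M .
\end{equation}
Denote the right-hand side of \eqref{main} by $Q(f)$. We use two other forms of the equation:
\begin{gather}
\cM f=3\rho F(f),\qquad \cM:=\sT-A\Delta-F'(f)b\cdot\nabla,\notag\\
\sT h=\cL h+S,\qquad \cL v:=\nabla\cdot(A\nabla v+(1+q)bv),\qquad S:=\nabla\cdot((b-Ap)\mu),\label{heq}
\end{gather}
where $q=\sigma(f+\cF)$. By Lemma \ref{fields},
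\begin{equation}\label{Sb}
|S|\le C\jp^2\mu\int\langle p'\rangle^2|h|\rd p'\le C\jp^2\mu\,|h|_k .
\end{equation}

\begin{definition}\label{def}
A solution on $[0,T]$ is a function $f$ with values in some $\cK_M$ such that $h$ is weakly continuous in $L^2_k$, $f(0)=f_0$, $\sqrt A\nabla h\in L^2(0,T;L^2_k)$, \eqref{main} holds in distributions, and the following holds. For every convex $\Phi\in C^2(\R)$ and every $C^2$ function $\varphi(t,x,p)$, the function $v=f-\varphi$ satisfies
\begin{equation}\label{ent}
\cM\Phi(v)+A\Phi''(v)|\nabla v|^2\le\Phi'(v)\,(3\rho F(f)-\cM\varphi)
\end{equation}
against nonnegative test functions in $C_c^\infty([0,T)\times\R^6)$, with initial value $\Phi(f_0-\varphi(0))$. A global solution is a solution on every $[0,T]$.
\end{definition}

All terms make sense by \eqref{sub}. If $A\ge c>0$, then \eqref{ent} holds automatically, with equality, by the chain rule for functions with $\nabla v\in L^2$ and $\sT v\in L^2H^{-1}_p$; see \cite{Deg86}. The restriction of a solution to $[s,T]$ is a solution for almost every $s$, and for every $s$ if $A\ge c$ on $[s,T]$. Solutions can be concatenated, by weak lower semicontinuity. Differential inequalities below are meant in integrated form.

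\subsection{Linear tools}

We use the following known results.

\emph{Averaging lemma} \cite{DL89}. If $\sT v=\sum_{|\alpha|\le n}\partial_p^\alpha G_\alpha$ on $\R^7$ and $\zeta\in C_c^\infty(\R^3)$, then
\begin{equation}\label{avg}
\Big\|\int v\zeta\rd p\Big\|_{H^{1/(2n+2)}(\R^4)}\le C\Big(\|v\|+\sum\|G_\alpha\|\Big).
\end{equation}

\emph{Interior regularity.} Let $v$ be a bounded weak solution, with $\nabla v\in L^2$, of $\sT v=a(t,x)\Delta v+b'\cdot\nabla v+s$ in the cylinder $(-1,0]\times B_1\times B_1$, where $\lambda\le a\le1/\lambda$ and $|b'|\le1/\lambda$. On any smaller backward cylinder, $\|v\|_{C^\alpha}\le C(\|v\|_{L^\infty}+\|s\|_{L^\infty})$ for some $\alpha=\alpha(\lambda)>0$ \cite{GIMV19}. If $a,b',s$ are H\"older continuous, then $\sT v$ and $\nabla^2v$ are continuous there and bounded by $C(\|v\|_{L^\infty}+\|s\|_{C^\alpha})$ \cite{HS20,IM21}.

Suppose that a solution has $A\ge c$ on $[t_1,T]\times\R^3$. Apply the first estimate after a Galilean shift, on kinetic cylinders of radius $c/\jp$. For times in $[t_1+\tau,T]$ and $z=(t,x,p)$ we get
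\begin{equation}\label{hol}
|f(z)-f(z')|\le C_\tau\jp^C|z-z'|^\alpha\qquad(|z-z'|\le1).
\end{equation}
By interpolation with the tail bound, the fields are uniformly H\"older continuous. The second estimate, on cylinders of radius $c\jp^{-C}$, then shows that $f$ is classical for $t>t_1$, and that for $t\ge t_1+\tau$
\begin{equation}\label{sch}
|\nabla^2f(t,x,p)|\le C_\tau\jp^C\sup\{f(t',x',p'):\ t'\ge t_1,\ |p'-p|\le1/\jp\}.
\end{equation}

\begin{lemma}\label{kol}
Let $a(t)\ge\lambda>0$ be bounded, and let $v\in L^2$ solve $\sT v-a(t)\Delta v=\Delta V+\nabla\cdot G+H$ on $(0,\tau)\times\R^6$, $\tau\le2$, with $v(0)=0$. With norms taken over $(0,\tau)\times\R^6$,
\[
\|v\|\le C\|V\|+C\sqrt\tau\,(\|G\|+\|H\|).
\]
If $a=1$ and $V=0$, then $\|v\|_{L^{24/11}}\le C(\|G\|+\|H\|)$.
\end{lemma}

\begin{proof}
The terms $G,H$ are handled by the energy estimate. For $V$, take the Fourier transform in $(x,p)$ and follow the lines $\zeta(t)=\zeta_0-t\xi$. The kernel is at most $|\zeta(s)|^2\exp(-\lambda\int_s^t|\zeta|^2)$. Its integral in $s$ is at most $1/\lambda$. Since $\int_s^t|\zeta|^2\ge\frac14(t-s)|\zeta(s)|^2$, its integral in $t$ is at most $4/\lambda$. Schur's test applies.

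Kolmogorov's fundamental solution and its velocity gradient have $L^{24/23}(\R^6)$ norms $Ct^{-1/4}$ and $Ct^{-3/4}$. They therefore belong to $L^{24/23}((0,2)\times\R^6)$, and Young's inequality gives the last claim.
\end{proof}

For $a=1$ we denote the solution operator by $\sK$.

\subsection{Comparison and energy estimates}

\begin{lemma}\label{comp}
Let $f$ be a solution, $\varphi\in C^2$ bounded, and $v=\pm(f-\varphi)$. If $v(0)\le0$ and $\pm(3\rho F(f)-\cM\varphi)\le Cv$ wherever $v>0$, then $v\le0$. In particular:
\begin{enumerate}[\rm(a)]
\item There is $T_0(M)\in(0,1]$ such that every solution whose datum has values in $\cK_M$ has values in $\cK_{2M}$ up to time $T_0$. Any faster polynomial decay of the datum is also propagated.
\item If $f_0\ge\lambda$ for $|p|\le R$, then $f\ge\lambda e^{-C_Rt}(1-|p|^2/R^2)_+^4$.
\item If $\varphi(x,p)$ and $\cM\varphi$ are bounded, then $\|f(t)-\varphi\|_{L^\infty}\le\|f_0-\varphi\|_{L^\infty}+Ct$.
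\end{enumerate}
\end{lemma}

\begin{proof}
By approximation in \eqref{ent}, $w=v_+^2$ satisfies $\cM w+2A|\nabla v_+|^2\le Cw$. The part $2\sigma fb$ of the drift is $O(\sqrt A)$ by \eqref{sub}, so it can be absorbed. Thus $\sT w\le A\Delta w+b\cdot\nabla w+Cw$. Testing with $(1+|x|^2+|p|^2)^{-4}$ and using Gr\"onwall's inequality gives $w=0$.

For (a), let $N(t)$ be the least constant such that $f$ has values in $\cK_{N(t)}$ on $[0,t]$. The functions $Me^{\vartheta(t)}\jp^{-m}$ and, if $\sigma<0$, $(1-e^{-\vartheta(t)}/M)/|\sigma|$ are upper barriers when $\vartheta(0)=0$ and $\vartheta'\ge C(N(t))$, for a nondecreasing function $C(\cdot)$. Hence $N(t)\le M\exp\int_0^tC(N(s))\rd s$, which gives $T_0$. The first barrier works with any exponent in place of $m$.

For (b), let $\chi=(1-|p|^2/R^2)_+$. By \eqref{sub},
\[
A\Delta\chi^4+F'(f)b\cdot\nabla\chi^4\ge R^{-2}A\chi^2\,(44(1-\chi)-24\chi)-C\chi^4\ge-C_R\chi^4 .
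\]
So $\lambda e^{-C_Rt}\chi^4$ is a lower barrier. For (c), use $\varphi\pm(\|f_0-\varphi\|_{L^\infty}+Ct)$.
\end{proof}

Next, let $\sT v=\cL v+H$ with any $q$ such that $|q|\le C\jp^{-m}$. Consider a weight $\Psi(t,p)$ with $|\nabla\Psi|\le C\jp$ and $e^\Psi\le C\jp^k$. Multiply by $e^{2\Psi}v$, integrate by parts, and absorb the term containing $q$ by \eqref{sub}. This gives
\begin{equation}\label{en}
\ddt\|e^\Psi v\|^2+\|\sqrt A\nabla(e^\Psi v)\|^2\le2\iint W e^{2\Psi}v^2\rd x\rd p+2\langle H,e^{2\Psi}v\rangle,
\end{equation}
where
\[
W=\partial_t\Psi+A|\nabla\Psi|^2-b\cdot\nabla\Psi+\tfrac32\rho+C\jp^{-1}.
\]
The computation is justified by a cutoff in $x$, removed first, and a cutoff $\chi(p/R)$, for which $b\cdot\nabla[\chi(p/R)]$ is bounded. It applies to $v=h$ even if $A$ degenerates, by \eqref{ent}.

For $\Psi=k\log\jp$ we have
\begin{equation}\label{Wk}
W\le C\jp^{-1}-(k-\tfrac32)\rho .
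\end{equation}
With \eqref{Sb}, every solution therefore satisfies
\begin{equation}\label{L2}
\|h(t)\|_k^2+\int_0^t\|\sqrt A\nabla h\|_k^2\rd s\le Ce^{Ct}\|h_0\|_k^2 .
\end{equation}
The same holds with any $k'\in(\frac72,k)$ in place of $k$.

If $A\ge c$, the linear equation $\sT v=\cL v+\nabla\cdot G+H$, with datum in $L^2_k$ and $G,H\in L^2_tL^2_k$, has a unique solution with $v\in L^\infty_tL^2_k$ and $\nabla v\in L^2_tL^2_k$. A bounded potential may be added. Existence follows by truncating $b$ and applying J.-L. Lions' theorem as in \cite{Deg86}; the uniform bounds and uniqueness follow from \eqref{en}.

For Gaussian weights, suppose that $\beta(t)\in(0,\frac13]$ is smooth and satisfies
\begin{equation}\label{beta}
\beta'+4A\beta^2-2\rho\beta\le-c .
\end{equation}
Take $\Psi=\psi_n(\beta|p|^2)$, where the $\psi_n$ are smooth, eventually constant, increase to the identity, and satisfy $0\le\psi_n'\le1$. Then $W\le C-\frac c2\psi_n'|p|^2$. Letting $n\to\infty$ in \eqref{en} shows, when $A\ge0$ is as above and $e^{\beta|p|^2}H\in L^2$, that the bound $e^{\beta|p|^2}v\in L^2$ is propagated. On intervals where $A\ge c$ it also gives $\jp e^{\beta|p|^2}v$ and $e^{\beta|p|^2}\nabla v$ in $L^2_{t,x,p}$.

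\begin{proposition}\label{local}
If $f_0$ has values in $\cK_M$ and $h_0\in L^2_k$, there is a solution on $[0,T_0(M)]$.
\end{proposition}

The proof is in Appendix \ref{app}, where $T_0(M)$ may be decreased.

\section{Removal of vacuum and of weakly small perturbations}\label{s3}

In this section we show that a weakly small perturbation becomes uniformly small after a short time. The first step is a pointwise lower bound that requires no ellipticity.

\begin{lemma}\label{DG}
Let $f$ be a solution with values in $\cK_M$, let $\ell>0$, $0<\tau\le\frac12$, and $t_*\ge2\tau$. Put
\[
Q_r=(t_*-r\tau,t_*]\times B_r(x_*)\times B_r(0).
\]
There is $\e_1(M,\ell,\tau)>0$ such that $|\{f<\ell\}\cap Q_2|\le\e_1$ implies $f\ge\ell/2$ in $Q_1$.
\end{lemma}

\begin{proof}
Let $r_j=1+2^{-j}$, $\ell_j=\ell r_j/2$, and $Y_j=|\{f<\ell_j\}\cap Q_{r_j}|$. Let $Z$ be the set of $(t,x)$ where $\rho<\ell|B_1|/4$, and let $Z_j$ be its intersection with the $(t,x)$-projection of $Q_{r_j}$. Outside $Z$ we have $A\ge c$ by \eqref{sub}.

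\step{Step 1. Energy estimate.} Put $v=(\ell_j-f)_+$. Let $\chi$ be a cutoff for $t\le t_*$, supported in $Q_{r_j}$ and equal to one on $Q_{r_{j+1}}$. Since $F(f)\ge0$, \eqref{ent} gives
\[
\cM v\le0,\qquad \cM v^2+2A|\nabla v|^2\le0 .
\]
Testing the second inequality with $\chi^2$ and using \eqref{sub}, we get $\int A\chi^2|\nabla v|^2\le C^{j+1}Y_j$. By the first inequality, $V=\chi^2v$ satisfies $\sT V\le\nabla\cdot G+H$, where
\[
G=A\chi^2\nabla v,\qquad H=-2A\chi\nabla\chi\cdot\nabla v+\chi^2F'(f)b\cdot\nabla v+v\,\sT\chi^2 .
\]
Hence
\[
\|V\|+\|\sqrt A\nabla V\|+\|G\|+\|H\|\le C^{j+1}Y_j^{1/2}.
\]
Extend $V,G,H$ by zero for $t>t_*$. By the positivity of Kolmogorov's kernel,
\[
V\le w:=\sK(\nabla\cdot G+H-\Delta V),
\]
where $\sK$ starts from time $t_*-2\tau$.

\step{Step 2. The degenerate set.} Lemma \ref{kol} gives $\|w\|\le C^{j+1}Y_j^{1/2}$, and $\sT w=\Delta(w-V)+\nabla\cdot G+H$. Apply \eqref{avg} with $n=2$, after a cutoff in time beyond $t_*$, with some $\zeta\ge\one_{B_1}$. Since $H^{1/6}(\R^4)\subset L^{24/11}$,
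\[
\Big\|\int w\zeta\rd p\Big\|_{L^{24/11}}\le C^{j+1}Y_j^{1/2}.
\]
On $Z_{j+1}$ we have $\int w\zeta\rd p\ge\int_{B_1}(\ell/2-f)\rd p\ge\ell|B_1|/4$. Therefore
\[
|Z_{j+1}|\le C^{j+1}Y_j^{12/11}.
\]

\step{Step 3. Iteration.} Because $Z$ does not depend on $p$,
\[
w=\sK\big(\nabla\cdot(G-\one_{Z^c}\nabla V)+H\big)-\sK\Delta(\one_ZV).
\]
By Lemma \ref{kol}, the first term is at most $C^{j+1}Y_j^{1/2}$ in $L^{24/11}$, and the second is at most $C|Z_j|^{1/2}$ in $L^2$. On the set measured by $Y_{j+1}$ we have $w\ge V\ge2^{-j-2}\ell$. So for $j\ge1$
\[
Y_{j+1}\le C^{j+1}\big(Y_j^{12/11}+|Z_j|\big)\le C^{j+1}Y_{j-1}^{12/11}.
\]
If $Y_0$ is small, then $Y_j\to0$.
\end{proof}

\begin{proposition}\label{weak}
Given $M,\delta>0$ and $0<t_0<T_1$, there is $\e>0$ with the following property. If $f$ is a solution on $[0,T]$, $T\le T_1$, with values in $\cK_M$, $\|h_0\|_k\le M$, and $[h_0]\le\e$, then $\|h(t)\|_{L^\infty}\le\delta$ for $t_0\le t\le T$.
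\end{proposition}

\begin{proof}
Suppose not. After translations in $x$ we obtain solutions $f^n$ with $[h^n_0]\to0$, and Lebesgue points $(0,p_n)$ of $h^n(t_n)$ at which $|h^n|>\delta$, where $t_0\le t_n\le T_1$. The $p_n$ are bounded, and we may assume $t_n\to t_\infty$. Since the heat semigroup is injective, $h^n_0\rightharpoonup0$. By Lemma \ref{cpt}, a subsequence converges almost everywhere for $t<t_\infty$ to some $f=\cF+h$ with $h(0)=0$.

The limit satisfies \eqref{ent} only away from $t=0$, so we must exclude an initial layer. We have $\sT h=\nabla\cdot G$ with $G=A\nabla h+(1+q)bh+(b-Ap)\mu\in L^2$.

\step{Step 1. The density near $t=0$.} Let $h_\tau=\tau^{3/2}h(\tau t,\tau x,p)$, extended by zero for $t<0$. For $t\le2$ it is bounded in $L^\infty_tL^2$, and $\sT h_\tau=\nabla\cdot G_\tau$ with $\|G_\tau\|\le\sqrt\tau\|G\|$.

Fix $0\le\zeta\le1$ in $C_c^\infty$, $\zeta\not\equiv0$. By \eqref{avg}, $\int h_\tau\zeta\rd p$ is bounded in $L^2(0,1;H^{1/4}_x)$. Duhamel's formula gives
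\[
\Big|\int\hat h_\tau\zeta\rd p\Big|\le C\langle\xi\rangle\int_0^1|\hat G_\tau|_0\rd t ,
\]
so it tends to zero in $L^2(0,1;H_x^{-1})$, and hence in $L^2$. Let $Z=\{\int f\zeta\rd p<\frac12\int\cF\zeta\rd p\}$. Scaling back, we find $|Z\cap\{t<\tau\}|=o(\tau)$. Outside $Z$ we have $A\ge c$.

\step{Step 2. The limit is the equilibrium.} As before,
\[
h=\sK\nabla\cdot(G-\one_{Z^c}\nabla h)-\sK\Delta(\one_Zh).
\]
Lemma \ref{kol} yields
\[
\int_0^\tau\|h\|^2\rd t\le C\tau\int_0^\tau\|G-\one_{Z^c}\nabla h\|^2\rd t+C|Z\cap\{t<\tau\}|=o(\tau).
\]
By interpolation, the essential lower limit of $\|h(s)\|_{k'}$ as $s\to0$ is zero for $k'<k$. Estimate \eqref{L2} holds from almost every $s>0$. Hence $h=0$.

\step{Step 3. Conclusion.} Apply Lemma \ref{DG} to $f^n$, with $(t_*,x_*)=(t_n,0)$ and $\ell=\frac12\min_{B_2}\cF$. For large $n$ it gives $A^n\ge c$ on a fixed backward neighborhood of $(t_n,0)$. By the interior H\"older estimate, $|h^n|\ge\delta/2$ on a backward neighborhood of $(t_n,0,p_n)$ of fixed size. This contradicts $h^n\to0$ almost everywhere.
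\end{proof}

\section{Structure of the linearized operator}\label{s4}

We now prove coercivity for every equilibrium and construct one Lyapunov functional for each spatial frequency. No sign condition on $\eta$ is needed.

The linear parts of $\cL$ and $S$ are
\[
\bar\cL v=\bar\rho\,\nabla\cdot(\nabla v+\eta pv),\qquad
\bar S[h]=\nabla\cdot\Big(\mu p\int\big(1-\tfrac13|p'|^2\eta\big)h\rd p'-\bar\rho\mu\frac{\int p'\eta h\rd p'}{\int\mu\rd p'}\Big).
\]
On $\cK_M$ we have $|S-\bar S[h]|\le C\jp^2\mu|h|_k^2$, and
\begin{equation}\label{diffL}
(\cL-\bar\cL)v=\nabla\cdot\big((A-\bar\rho)\nabla v+\eta(b-\bar\rho p)v+\sigma hbv\big).
\end{equation}
Define $L$ by $\sqrt\mu\,Lg=\bar\cL(\sqrt\mu g)+\bar S[\sqrt\mu g]$. The collision invariants are the linear combinations of $1,p,|p|^2$. Let $P$ be the $L^2_p$-orthogonal projection onto their products with $\sqrt\mu$, and put $g^\perp=g-Pg$. Let $D$ be the space with norm $|g|_D^2=|\nabla g|_0^2+|g|_1^2$. Its dual norm is $|\cdot|_*$, and $\|\cdot\|_D$, $\|\cdot\|_*$ are the $L^2_x$ norms of these.

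\begin{lemma}\label{coer}
The operator $L:D\to D^*$ is bounded and symmetric, $LP=0$, and $-\langle Lg,g\rangle\ge c|g^\perp|_D^2$.
\end{lemma}

\begin{proof}
Write $g=\sqrt\mu\chi$. Let $\Pi$ be the orthogonal projection in $L^2(\mu\rd p;\R^3)$ onto the gradients of collision invariants. Integration by parts gives $\int p\eta\mu\chi=\int\mu\nabla\chi$ and $\int(|p|^2\eta-3)\mu\chi=\int\mu p\cdot\nabla\chi$. Therefore
\begin{equation}\label{Lform}
\sqrt\mu\,Lg=\bar\rho\,\nabla\cdot\big(\mu(I-\Pi)\nabla\chi\big),\qquad -\langle Lg,g\rangle=\bar\rho\min_\psi\int|\nabla(\chi-\psi)|^2\mu\rd p,
\end{equation}
where $\psi$ runs over the collision invariants. Since $\mu$ is comparable to a Gaussian, $|\sqrt\mu\chi|_D\simeq\|\chi\|_{H^1(\mu)}$, and Poincar\'e's inequality holds for $\mu$. So the minimum is at least $c\min_\psi|g-\sqrt\mu\psi|_D^2\ge c|g^\perp|_D^2$.
\end{proof}

Put $\varpi(\xi)=\min\{|\xi|^2,|\xi|^{2/3}\}$ and $\cD_\xi(y)=\varpi|y|_0^2+|y^\perp|_D^2$.

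\begin{lemma}\label{lyap}
There are Hermitian forms $\cE_\xi(y)\simeq|y|_0^2$, uniformly in $\xi$, such that every solution $y\in L^2_tD$ of $\partial_ty+i\xi\cdot p\,y=Ly+E$, with $E\in L^2_tD^*$, satisfies
\begin{align}
\ddt\cE_\xi(y)+c\cD_\xi(y)&\le C|E|_*^2+C|y|_0|PE|_0,\label{ly1}\\
\ddt|y^\perp|_0^2+c|y^\perp|_D^2&\le C\varpi|y|_0^2+C|E|_*^2\qquad(|\xi|\le1).\label{ly2}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{ly2} follows by pairing the equation with $y^\perp$. In \eqref{ly1}, the part $PE$ of the source contributes at most $C|y|_0|PE|_0$ for any bounded form. So we may compute as if $PE=0$. Then $\ddt|y|_0^2+c|y^\perp|_D^2\le C|E|_*^2$.

\step{Step 1. Macroscopic dissipation.} Let $\omega=\xi/|\xi|$, $Py=(y_0+y_1\cdot p+y_2|p|^2)\sqrt\mu$, and $\mathsf Cy=(\omega\cdot p\,Py)^\perp$. The polynomial $(\omega\cdot p)(y_0+y_1\cdot p+y_2|p|^2)$ is a collision invariant only if $y_1=0$ and $y_2=0$. Hence $|\mathsf Cy|_0\simeq|y_1|+|y_2|$. We have $\partial_tPy=-i|\xi|P(\omega\cdot p\,y)$, and so, by parity,
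\[
\partial_ty_0=|\xi|\,O(|y_1|+|y^\perp|_0),\qquad \partial_t(\omega\cdot y_1)=-i|\xi|y_0+|\xi|\,O(|y_2|+|y^\perp|_0).
\]
Also $\partial_ty^\perp=-i|\xi|\mathsf Cy-i(\xi\cdot p\,y^\perp)^\perp+Ly^\perp+E$. For a small $\e_1>0$, the form
\[
\mathcal I=\operatorname{Re}\langle i\mathsf Cy,y^\perp\rangle+\e_1\operatorname{Re}\big(iy_0\,\overline{\omega\cdot y_1}\big)
\]
therefore satisfies
\[
\ddt\mathcal I\le-c|\xi||Py|_0^2+C|y|_0\big(\langle\xi\rangle|y^\perp|_0+|E|_*\big).
\]
Adding a small multiple of $|\xi|\langle\xi\rangle^{-2}\mathcal I$ to $|y|_0^2$ gives \eqref{ly1} with $\min\{|\xi|^2,1\}$ in place of $\varpi$.

\step{Step 2. Hypoelliptic gain.} Let $|\xi|\ge1$, and let $\mathsf M$ be the Fourier multiplier in $p$ with symbol $\arctan(|\xi|^{-1/3}\omega\cdot\zeta)$. It is uniformly bounded on $L^2_p$ and on $D$. The derivative of the symbol in the direction $\xi$ is at least $|\xi|^{2/3}-|\zeta|^2$. Thus
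\[
\ddt\langle\mathsf My,y\rangle\le-|\xi|^{2/3}|y|_0^2+C|y|_D^2+C|E|_*^2 .
\]
For $|\xi|\ge1$ the term $|y|_D^2$ is controlled by Step 1. Adding a small multiple of $\langle\mathsf My,y\rangle$ completes the proof.
\end{proof}

\section{Global existence and uniqueness}\label{s5}

We first show that uniform smallness, once reached, improves for large times. We then prove uniqueness and combine the results.

\subsection{Global a priori estimate}

\begin{proposition}\label{apr}
Let $M$ be large and $0<t_0\le1$. There is $\delta_0(M)>0$ such that for each $\delta\le\delta_0$ there is $T_1>1$ with the following property. Let $f$ be a solution on $[0,T]$ with values in $\cK_{4M}$, and in $\cK_{2M}$ up to time $t_0$. Assume $\|h_0\|_k\le M$ and $\|h(t)\|_{L^\infty}\le\delta$ for $t_0\le t\le T$. Then $f$ has values in $\cK_{2M}$, $\|h(t)\|_k\le C$, and
\[
\|h(t)\|_{L^\infty}\le\delta/2\qquad\text{for }T_1\le t\le T .
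\]
If $T=\infty$, then $\|h(t)\|_k+\|h(t)\|_{L^\infty}\to0$.
\end{proposition}

\begin{proof}
We move the origin of time to $t_0$. By \eqref{L2}, $\|h(0)\|_k\le C$. By \eqref{interp}, $|h|_k\le C\delta^\gamma$, so the fields are close to $(\bar\rho,\bar\rho,0)$. Constants do not depend on $\delta$ or $T$.

\step{Step 1. Tails.} For $\varphi=2M\jp^{-m}$,
\[
3\rho F(f)-\cM\varphi=3\rho(1+\sigma f)(f-\varphi)+\varphi\big(3\rho(1+\sigma f)-m\rho F'(f)+O(\jp^{-1})\big).
\]
Since $f\le\cF+\delta$ and $m>5$, the last bracket is negative for $|p|\ge R_0$, with $R_0$ independent of $M$. If $M$ is large, $\varphi\ge\cF+1\ge f$ for $|p|\le R_0$. Lemma \ref{comp} gives $f\le\varphi$. The bound $1+\sigma f\ge1/M$ is immediate from $|h|\le\delta$.

\step{Step 2. Splitting.} Let $h_1$ solve the linear problem
\[
\sT h_1=\cL h_1-\Lambda\one_{|p|\le\Lambda}h_1,\qquad h_1(0)=h(0).
\]
For large $\Lambda$, \eqref{en} and \eqref{Wk} give $\|h_1(t)\|_k\le Ce^{-\nu t}$ with $\nu>0$. In this proof, define $g$ by $h=h_1+\sqrt\mu g$. Then $\sqrt\mu g$ solves $\sT v=\cL v+S+\Lambda\one_{|p|\le\Lambda}h_1$ with zero datum. Since \eqref{beta} holds with $\beta=\frac13$, we have $g\in L^2_{\rm loc}([0,T];L^2_xD)$. Moreover $\sT g=Lg+E$, where
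\begin{equation}\label{Edef}
\sqrt\mu\,E=(\cL-\bar\cL)(\sqrt\mu g)+S-\bar S[h]+\bar S[h_1]+\Lambda\one_{|p|\le\Lambda}h_1 .
\end{equation}
By \eqref{diffL} and $|h|_k\le|h_1|_k+C|g|_0$,
\[
|E|_*\le C\big(\delta^\gamma|g^\perp|_D+|h|_k|Pg|_0+|h_1|_k\big).
\]
We also have $\sqrt\mu(Lg+E)=Q(f)-\cL h_1+\Lambda\one_{|p|\le\Lambda}h_1$, and $Q(f)$ is orthogonal to the collision invariants. Integration by parts gives $|PE|_0\le C|h_1|_k$.

\step{Step 3. Energy estimate.} Put $\cD(t)=\int\cD_\xi(\hat g)\rd\xi$. The part of $Pg$ with $|\xi|\le1$ is bounded by $C\cD^{1/2}$ in $L^6_x$, and the rest is bounded by $C\cD^{1/2}$ in $L^2_x$. The function $|h|_k$ is at most $C\delta^\gamma$ in $L^\infty_x$, and at most $C\delta^{\gamma/3}\|h\|_k^{2/3}$ in $L^3_x$. Hence
\begin{equation}\label{Eb}
\|E\|_*^2\le C\delta^{2\gamma/3}\big(1+\|h\|_k^{4/3}\big)\cD+C\|h_1\|_k^2 .
\end{equation}
Let $J(t,\xi)=|\hat E|_*^2+e^{\nu t}|P\hat E|_0^2$. Multiplying $\cE_\xi$ by the bounded factor $\exp(Ce^{-\nu t})$, we deduce from \eqref{ly1} that
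\begin{equation}\label{lyJ}
\ddt\tilde\cE_\xi(\hat g)+c\cD_\xi(\hat g)\le CJ,\qquad \tilde\cE_\xi(\hat g)\simeq|\hat g|_0^2 .
\end{equation}
Integrate in $\xi$ and use \eqref{Eb}, $\|h\|_k\le C+C\|g\|$, and $g(0)=0$. For small $\delta$, a continuity argument gives
\begin{equation}\label{bd}
\|g(t)\|^2+\int_0^T\cD\rd t\le C,\qquad \int J\rd\xi\le C\delta^{2\gamma/3}\cD+Ce^{-\nu t}.
\end{equation}

\step{Step 4. Decay of the dissipation.} By \eqref{lyJ},
\begin{equation}\label{duh}
|\hat g(t,\xi)|_0^2\le C\int_0^te^{-c\varpi(t-s)}J(s,\xi)\rd s .
\end{equation}
We claim that, with all time integrals restricted to $[0,T]$,
\[
\int_n^{n+1}\cD_\xi(\hat g)\rd t\le C\int_0^{n+1}\frac{J(s,\xi)}{2+n-s}\rd s .
\]
For $|\xi|\ge1$, integrate \eqref{lyJ} over $[n,n+1]$ and use \eqref{duh}. For $|\xi|\le1$, use $\varpi e^{-c\varpi t}\le C/(1+t)$ in \eqref{duh}, and insert the result in \eqref{ly2}.

Thus $d_n=\int_n^{n+1}\cD\rd t$ satisfies
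\[
d_n\le C\sum_{j\le n}\frac{\delta^{2\gamma/3}d_j+e^{-\nu j}}{1+n-j}.
\]
Each convolution power of $(1+n)^{-1}$ is $O((1+n)^{-1/2})$, and $\sum d_j\le C$. Iterating $N$ times,
\begin{equation}\label{dn}
d_n\le C_N\big((1+n)^{-1/2}+\delta^{2\gamma N/3}\big).
\end{equation}

\step{Step 5. Return to $L^\infty$.} On every set $B_1(x_0)\times\R^3$, the square of the $L^2$ norm of $h(t)$ is at most $C(\cD+e^{-\nu t})$. Suppose $|h(t,x,p)|=\delta'$ with $t\ge2$. Then $\jp^m\le C/\delta'$. By \eqref{hol}, $|h|\ge\delta'/2$ on a backward half-ball of radius $c(\delta')^C$. So there is $N_0=N_0(M)$ such that
\[
\|h(t)\|_{L^\infty}^{N_0}\le C(d_n+d_{n-1}+e^{-\nu t}),\qquad n\le t<n+1 .
\]
In \eqref{dn} choose $N$ with $2\gamma N/3>N_0$, then $\delta_0$ small, and then $T_1$ large. This gives the bound $\delta/2$.

If $T=\infty$, then $d_n\to0$, so $\|h(t)\|_{L^\infty}\to0$. Also $J\in L^1_{t,\xi}$ by \eqref{bd}, so $\|g(t)\|\to0$ by \eqref{duh} and dominated convergence.
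\end{proof}

\subsection{Uniqueness}

The next result does not require closeness to equilibrium. Since $\nabla f$ may be of size $t^{-1/2}$, the usual energy estimate for a difference fails. We use Lemma \ref{kol} instead; a negative-order estimate is also the basis of \cite{DS26}.

\begin{proposition}\label{uni}
Let $m>6$. For every $M$ there is $\e>0$ such that there is at most one solution whose datum has values in $\cK_M$ and satisfies $f_0\ge1/M$ for $|p|\le1$ and $\operatorname{jump}(f_0)\le\e$.
\end{proposition}

\begin{proof}
We may decrease $k$ so that $k+1<m-\frac32$. Let $f_1,f_2$ be two solutions. By Lemma \ref{comp}(a),(b), on $[0,T_0]$ they have values in $\cK_{2M}$ and densities bounded below in terms of $M$.

Let $f_*$ be a mollification of $f_0$ with $|f_0-f_*|\le2\e$. It has values in $\cK_{CM}$, its density is bounded below, and its derivatives are $O(\jp^{-m})$. Constants that depend on $f_*$ are written $C_*$. By Lemma \ref{comp}(c), $|f_i-f_*|\le3\e$ on a short interval $[0,\tau]$. By interpolation, $|f_i-f_*|_{k+1}\le C\e^\gamma$ there, for some $\gamma>0$. In the rest of the proof, all norms include an $L^2$ norm over $(0,\tau)$.

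Put $w=f_1-f_2$, $a=A_1-A_2$, and $G=a(f_2-f_*)$. Then $|a|+\jp^{-1}|b_1-b_2|\le C|w|_k$, so
\[
\|G\|_{k+1}\le C\e^\gamma\|w\|_k .
\]
Since $\nabla G\in L^2_tL^2_k$, the problem $\sT z=A_1\Delta z+\Delta G$, $z(0)=0$, has an energy solution.

\step{Step 1. Estimate of $z$.} Let $\chi_j$ be a partition with $\sum\chi_j^2=1$ and bounded overlap, formed by smooth functions of $(x-tp,p)$ supported in balls of radius $r$ with centers $(x_j,p_j)$. Then $\sT\chi_j=0$. Let $a_j(t)$ be the diffusion coefficient of the profile $f_*(x_j+tp_j,\cdot)$. On the support of $\chi_j$ we have $|x-x_j-tp_j|\le2r$, and hence $|A_1-a_j|\le C\e^\gamma+C_*r$. With $Y=A_1z+G$,
\[
(\sT-a_j\Delta)(\chi_jz)=\Delta\big((A_1-a_j)\chi_jz+\chi_jG\big)-2\nabla\cdot(Y\nabla\chi_j)+Y\Delta\chi_j .
\]
Apply Lemma \ref{kol}, square, and sum with the weights $\min\{\langle p_j\rangle,n\}^{2k+2}$. Choose $\e$, then $r$, then $\tau$ small, absorb the terms containing $z$, and let $n\to\infty$. We obtain
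\[
\|z\|_{k+1}\le C\|G\|_{k+1}\le C\e^\gamma\|w\|_k .
\]

\step{Step 2. Estimate of $w-z$.} With $q=\sigma(f_1+f_2)$, the function $y=w-z$ has zero datum and solves
\[
\sT y=\nabla\cdot\big(A_1\nabla y+(1+q)b_1y\big)+\nabla\cdot\big((1+q)b_1z+a\nabla f_*+(b_1-b_2)F(f_2)\big).
\]
The last flux is bounded in $\|\cdot\|_k$ by $C\|z\|_{k+1}+C_*\|w\|_k$. So \eqref{en} gives $\|y\|_k\le C_*\sqrt\tau\|w\|_k$.

Altogether $\|w\|_k\le(C\e^\gamma+C_*\sqrt\tau)\|w\|_k$, and $w=0$ on a short interval. At each positive time the solution is bounded below for $|p|\le\frac12$, by Lemma \ref{comp}(b), and uniformly continuous, by \eqref{hol}. The argument is unchanged if the ball $|p|\le1$ is replaced by a smaller one. It can therefore be restarted with zero jump, and $w=0$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $M$ is large, $t_0<T_0(M)$, and $\delta\le\delta_0(M)$. Take $T_1$ from Proposition \ref{apr}. Take $\e$ from Proposition \ref{weak}, applied with $4M$, $\delta/2$, $t_0$, and $T_1$.

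Let $f$ be a solution on $[0,T]$. Let $T'\le T$ be the largest time such that $f$ has values in $\cK_{2M}$ on $[0,T']$ and $\|h\|_{L^\infty}\le\delta/2$ on $[t_0,T']$. By Lemma \ref{comp}(a) and Proposition \ref{weak}, $T'\ge\min\{T,T_0\}$.

Suppose $T'<T$. Apply Lemma \ref{comp}(a),(c) from a time slightly before $T'$. The hypotheses of Proposition \ref{apr} then hold on a larger interval. On that interval Propositions \ref{apr} and \ref{weak} give the two defining bounds again, a contradiction. So $T'=T$.

Proposition \ref{local} now extends $f$ by steps of fixed length. The remaining bounds and the convergence come from Proposition \ref{apr}. Since $A\ge c$ for $t\ge t_0$, the solution is classical for $t>t_0$. Under the assumption in (ii), Lemma \ref{comp}(b) gives $A\ge c$ also on $[0,t_0]$, and Proposition \ref{uni} gives uniqueness.
\end{proof}

\section{Large-time behavior}\label{s6}

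In this section we prove Theorem \ref{T2}. From now on $g=h/\sqrt\mu$.

\subsection{Gaussian bounds and low frequencies}

Choose $\beta(t)$ satisfying \eqref{beta}, with $\beta(0)\le\beta_0$ and $\beta=\frac13$ for $t\ge T_*$, where $T_*>t_0+1$. This is possible. On $[0,t_0]$ let $\beta$ decrease exponentially. Afterwards $4A\beta^2-2\rho\beta\le-\bar\rho\beta/2$ for $\beta\le\frac13$, so $\beta$ may increase slowly.

By \eqref{en} and \eqref{Sb}, $\|e^{\beta|p|^2}h\|$ is locally bounded in time, and $g\in L^2_{\rm loc}([T_*,\infty);L^2_xD)$. For $\varphi=Ne^{-\beta|p|^2}$, \eqref{beta} gives
\[
3\rho F(f)-\cM\varphi\le C(f-\varphi)_++(C\jp-c|p|^2)\varphi .
\]
For large $N$, $\varphi\ge f$ initially and on the ball where the last term is positive. So $f\le\varphi$ by Lemma \ref{comp}. Together with \eqref{sch} and $\|h(t)\|_{L^\infty}\to0$, interpolation in $p$ shows that
\begin{equation}\label{ydef}
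y(t):=\|g(t)\|_{L^\infty_xD}\to0 .
\end{equation}

For $t\ge T_*$ we have $\sT g=Lg+\Gamma(g)$, where $\Gamma(g)$ is given by \eqref{Edef} with $h_1=0$, and $P\Gamma(g)=0$. By \eqref{ly1} and \eqref{Eb}, the energy $\cE=\int\cE_\xi(\hat g)\rd\xi\simeq\|g\|^2$ satisfies
\begin{equation}\label{E0}
\cE'+c\cD\le0\qquad(t\ge T_*).
\end{equation}

Let $\mathscr P$ be the class of smooth functions of $p$ all of whose derivatives grow at most polynomially. Put $\mathbf L\chi=\mu^{-1/2}L(\sqrt\mu\chi)$.

\begin{lemma}\label{solv}
If $\varphi\in\mathscr P$ is orthogonal in $L^2(\mu)$ to the collision invariants, then $\mathbf L\chi=\varphi$ for some $\chi\in\mathscr P$.
\end{lemma}

\begin{proof}
Lemma \ref{coer} gives a solution in $H^1(\mu)$. Subtracting a collision invariant, we may assume $\Pi\nabla\chi=0$. By \eqref{Lform}, $\bar\rho(\Delta\chi-\eta p\cdot\nabla\chi)=\varphi$. Since $\eta\to1$ at infinity, $C\jp^n$ is a barrier outside a ball for large $C$ and $n$. Testing with $(\pm\chi-C\jp^n)_+\mu$ gives $|\chi|\le C\jp^n$. Interior estimates on balls of radius $1/\jp$ bound the derivatives.
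\end{proof}

For $\chi\in\mathscr P$, integration by parts in \eqref{diffL} gives, for some $n$,
\begin{equation}\label{mom}
\int Q(f)\chi\rd p=\int h\,\mathbf L\chi\rd p+\cR_\chi(h),\qquad |\cR_\chi(h)|\le C|h|_n^2 .
\end{equation}
This holds at all times, and $\cR_\chi=0$ if $\chi$ is a collision invariant.

Let $\psi$ be a column vector forming an $L^2(\mu)$-orthonormal basis of the collision invariants. Let $\mathbb A(\xi)=\int(\xi\cdot p)\psi\psi^{\top}\mu\rd p$, a real symmetric matrix. By Lemma \ref{solv} there are vectors $X^1,X^2$ with entries in $\mathscr P$, homogeneous polynomials in $\xi$ of degrees one and two, such that
\[
\mathbf LX^1=i(\xi\cdot p-\mathbb A)\psi,\qquad \mathbf LX^2=i(\xi\cdot p-\mathbb A)X^1+\mathbb B\psi .
\]
Here the matrix $\mathbb B(\xi)=O(|\xi|^2)$ is chosen to make the second equation solvable. For $X=\psi+X^1+X^2$ and $|\xi|\le1$,
\[
(\mathbf L-i\xi\cdot p)X=(\mathbb B-i\mathbb A)X+O(|\xi|^3\jp^C).
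\]
Hence $V(t,\xi)=\int\hat hX\rd p$ satisfies, after increasing $n$,
\begin{equation}\label{Veq}
\partial_tV=(\mathbb B-i\mathbb A)V+\widehat{\cR}_{X^1}+\widehat{\cR}_{X^2}+O(|\xi|^3|\hat h|_n),\qquad|\widehat\cR_{X^j}|\le C|\xi|^j\|h\|_n^2 .
\end{equation}
If $|\xi|\le r\le1$ and $r^2t\le K$, the matrix $e^{t(\mathbb B-i\mathbb A)}$ and its inverse are bounded in terms of $K$. Consequently,
\begin{equation}\label{LF}
\|V(t)-e^{t(\mathbb B-i\mathbb A)}V(0)\|_{L^2(B_r)}\le C_K\Big(r^{5/2}\int_0^t\|h\|_n^2\rd s+r^3\int_0^t\|h\|_n\rd s\Big).
\end{equation}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
We treat $l=0$ first, and then all derivatives.

\step{Step 1. The case $l=0$.} For $|\xi|\le r$ with $r$ small, $|\hat g|_0\le C(|V|+|\hat g^\perp|_0)$. So $r^2\cE\le C\cD+Cr^2\|V\|^2_{L^2(B_r)}$. Take $r^2=K/t$ with $K$ large. By \eqref{E0}, for large $t$,
\begin{equation}\label{split}
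(t^3\cE)'\le Ct^2\|V(t)\|_{L^2(B_r)}^2 .
\end{equation}
By \eqref{besov}, $\|V(0)\|_{L^2(B_r)}\le Cr^{\tilde s}$. Suppose that $\|g(t)\|\le Ct^{-\alpha}$ for large $t$, with $\alpha\in\{0,\frac14,\frac34\}$. Then \eqref{LF} and \eqref{split} give $\|g(t)\|\le Ct^{-\min\{\tilde s/2,\alpha'\}}$ with $\alpha'=\frac14,\frac34,\frac54$, respectively. Start from $\alpha=0$, and stop when $\tilde s/2$ or $\frac54$ is reached. This proves the claim for $l=0$.

\step{Step 2. A tame estimate.} The fields are rational functions of continuous linear and quadratic forms on $D$, with denominators that do not vanish near zero. Also $D\subset L^4_p$. Thus $\Gamma$ is a smooth map from a small ball of $D$ to $D^*$, with bounded derivatives, $\Gamma(0)=0$, and $\Gamma'(0)=0$. By the chain rule and the Gagliardo--Nirenberg inequality for Hilbert-valued functions,
\[
\|\nabla_x^l\Gamma(v)\|_*\le C_l\|v\|_{L^\infty_xD}\|\nabla_x^lv\|_D .
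\]
Let $\mathsf m=\min\{|\xi|,R\}^l$, and let $v$ be a smooth frequency truncation of $g$ at $|\xi|\simeq R$. For large $t$, by \eqref{ydef},
\[
\|\mathsf m\widehat{\Gamma(g)}\|_*\le C\|\nabla^l_x\Gamma(v)\|_*+CR^l\|\Gamma(g)-\Gamma(v)\|_*\le C_l\,y\,\|\mathsf m\hat g\|_D,
\]
uniformly in $R$. Put $\cE_l=\int\mathsf m^2\cE_\xi(\hat g)\rd\xi$ and $\cD_l=\int\mathsf m^2\cD_\xi(\hat g)\rd\xi$. By \eqref{ly1}, there is $T_l$ independent of $R$ such that
\begin{equation}\label{El}
\cE_l'+c\cD_l\le C_ly^2\cE_l\qquad(t\ge T_l).
\end{equation}

\step{Step 3. Smoothing and decay.} Let $s=t-T_l\le1$. The frequencies with $\varpi\ge C/s$ are absorbed by $\cD_l$, and $\mathsf m^2\le Cs^{-3l}$ on the others. So $(s^{3l+1}\cE_l)'\le C\|g\|^2$. Hence $\cE_l(T_l+1)$ is bounded uniformly in $R$, and \eqref{El} holds with $\mathsf m=|\xi|^l$ after that time.

We have $\cE_2\le C(\cD+\cD_2)$. By \eqref{ydef}, \eqref{El}, and \eqref{E0}, $\cD_2$ is integrable at infinity. Since
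\[
y^2\le C\big(\|\nabla_xg\|_D^2+\|\nabla_x^2g\|_D^2\big)\le C(\cD+\cD_2),
\]
so is $y^2$. Splitting at $|\xi|^2=K/t$ in \eqref{El} gives
\[
(t^{l+3}\cE_l)'\le C_ly^2\,t^{l+3}\cE_l+C_lt^2\|g\|^2 .
\]
Gr\"onwall's inequality and Step 1 finish the proof.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Take $r=t^{-1/2}$. By (i), the right-hand side of \eqref{LF} is $o(r^{\tilde s})$. Up to an invertible matrix and an error $O(|\xi||\hat h_0|_n)$, $V(0)$ equals $\hat U_0$. By the two assumptions on the datum, $\|V(0)\|_{L^2(B_r\setminus B_{\theta r})}\ge cr^{\tilde s}$ for a small fixed $\theta$. The same bound then holds for $V(t)$. Since $|V|\le C|\hat g|_0$, we get $\|\nabla_x^lg(t)\|\ge c_lr^{l+\tilde s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $\hat h_0$ vanish near $\xi=0$, so that $\|h(t)\|_n\le C(1+t)^{-5/4}$. Solve $\mathbf L\chi_{ij}=p_ip_j-\frac13|p|^2\delta_{ij}$ by Lemma \ref{solv}, and set
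\[
\Sigma_{ij}=\int_0^\infty\!\!\int\cR_{\chi_{ij}}(h)\rd x\rd t .
\]
The matrix $\Sigma$ is symmetric and traceless.

\step{Step 1. The bound holds if $\Sigma\ne0$.} Let $r=\theta t^{-1/2}$ with $\theta\le1$. By \eqref{LF}, $\|V(s)\|_{L^2(B_r)}\le Cr^{5/2}$ for $s\le t$ and $t$ large, with $C$ independent of $\theta$.

For a unit vector $e\perp\xi$, let $V_e$ be the component of $V$ that corresponds to the invariant $e\cdot p$. Since $(\xi\cdot p)(e\cdot p)$ is orthogonal to the invariants, the corresponding row of $\mathbb A$ vanishes. The corresponding entry of $X^1$ is $i\sum\xi_ie_j\chi_{ij}$, up to an invariant. Integrating \eqref{Veq} and using dominated convergence,
\[
\|V_e(t)-i\,e\cdot\Sigma\xi\|_{L^2(B_r)}\le(C\theta^2+o(1))\,r^{5/2}\qquad(t\to\infty),
\]
for any measurable choice $e=e(\xi)$. Since $\Sigma$ is not a multiple of the identity, we can choose $e$ so that $\|e\cdot\Sigma\xi\|_{L^2(B_r\setminus B_{r/2})}\ge cr^{5/2}$. Fixing a small $\theta$ gives the lower bound for every $l$.

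\step{Step 2. Reduction to the linear equation.} Take
\[
g_0=a\bar g_0,\qquad \bar g_0=\zeta(p)\sqrt\mu\;p\cdot(e_3\times\nabla_x\phi).
\]
Here $0\le\zeta\in C_c^\infty$ is radial and nonzero, and $\phi\ne0$ is a real Schwartz function with $\hat\phi$ supported in $\lambda\le|\xi|\le2\lambda$. For small $a$ the hypotheses of Theorem \ref{T1} hold with a fixed $M$. By that theorem and Lemma \ref{comp}(c), $\sup_{t\ge0}\|h\|_{L^\infty}\to0$ as $a\to0$.

So we may take $\beta=\frac13$ and $T_*=0$ in \eqref{E0}. Step 1 of the proof of (i) then gives $\|g(t)\|\le Ca(1+t)^{-5/4}$, with $C$ independent of $a$. By \eqref{Eb} and \eqref{E0}, $\int_0^\infty\|\Gamma(g)\|_*^2\rd t=o(a^2)$. Lemma \ref{lyap} shows that $g/a$ converges in $L^\infty_tL^2$ to the solution $\bar g$ of $\sT\bar g=L\bar g$, $\bar g(0)=\bar g_0$.

By Taylor's formula, $\cR_{\chi_{33}}(h)=\mathcal Q(g)+O(|h|_k|g|_0^2)$ for a bounded quadratic form $\mathcal Q$ on $L^2_p$. Hence
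\[
\lim_{a\to0}a^{-2}\Sigma_{33}=\int_0^\infty\!\!\int\mathcal Q(\bar g)\rd x\rd t .
\]

\step{Step 3. The limit is positive.} For each $\xi$, the transform of $\bar g_0$ is odd under the reflection of $p$ in the plane orthogonal to $e_3\times\xi$. This reflection commutes with $L-i\xi\cdot p$. So $P\bar g=w(t,x)\cdot p\sqrt\mu$ with $w_3=0$.

Apply \eqref{mom} to the equilibrium $\cF(p-\e w)$, for which $Q=0$, and let $\e\to0$. This gives
\[
\mathcal Q(w\cdot p\sqrt\mu)=\bar\rho\big(\tfrac13|w|^2-w_3^2\big).
\]
Therefore $\mathcal Q(\bar g)\ge c|P\bar g|_0^2-C|\bar g^\perp|_0^2$, with constants independent of $\lambda$. The energy identity gives $\int_0^\infty\|\bar g^\perp\|^2\rd t\le C\|\bar g_0\|^2$. On the other hand, $\|P\bar g_0\|=c\|\bar g_0\|$ and $\|\partial_tP\bar g\|\le C\lambda\|\bar g_0\|$. So $\int_0^\infty\|P\bar g\|^2\rd t\ge c\lambda^{-1}\|\bar g_0\|^2$. For small $\lambda$, and then small $a$, we conclude that $\Sigma_{33}>0$.
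\end{proof}

\section{Finite-time blow-up for bosons}\label{s7}

Let $\sigma>0$. We show that a dense state must produce entropy faster than the available entropy permits. The entropy production at a point $(t,x)$ is
\[
\mathscr D=AI-3\rho^2,\qquad I=\int\frac{|\nabla f|^2}{F(f)}\rd p .
\]
It is nonnegative, because $3\rho=-\int(p-u)\cdot\nabla f\rd p\le(3AI)^{1/2}$.

\begin{lemma}\label{dense}
There are $c,N_*>0$, depending only on $\sigma$, such that $\mathscr D\ge c\rho^2\log^2N$ whenever $N\ge N_*$ and $\int_{\{f>N\}}f\rd p\ge\rho/2$.
\end{lemma}

\begin{proof}
Let $O=\{f>N\}$ and $J(z)=\int_0^zF^{-1/2}$. Then $J(N)\ge c\log N$. Sobolev's inequality for $J(f)$ gives $|O|^{1/3}\log^2N\le CI$. Since $\sigma f^2\le F(f)$,
\[
\frac{\rho^2}4\le\int|p-u|^2f^2\rd p\int_O|p-u|^{-2}\rd p\le CA|O|^{1/3}.
\]
So $AI\ge c\rho^2\log^2N$, and the claim follows for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
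Let $f$ be a solution on $[0,T]$. By Lemma \ref{comp}, it decays faster than any power of $p$ and is bounded below on every velocity ball. It is unique by Proposition \ref{uni}.

\step{Step 1. The entropy inequality.} We first check that $\jp^{10}h\in L^\infty_tL^1$. Kato's inequality gives $\sT|h|\le\cL|h|+|S|$. Test it with
\[
\omega_R=\jp^{10}\big(1+(|x|^2+|p|^2)/R^2\big)^{-4},\qquad R\ge1 .
\]
Transport and the adjoint of $\cL$ produce terms $O(\omega_R)$. Since $\omega_R\ge\jp^2(1+|x|^2/R^2)^{-4}$, \eqref{Sb} gives $\int|S|\omega_R\rd p\le C\int|h|\omega_R\rd p$. The constants do not depend on $R$, and Gr\"onwall's inequality proves the claim.

Let $\Phi(0)=0$ and $\Phi'(z)=\log\frac z{1+\sigma z}$, so that $\Phi''=1/F$ and $\Phi'(\cF)=-|p|^2/2-\theta_0$. Set
\[
\mathcal H=\Phi(f)-\Phi(\cF)-\Phi'(\cF)h .
\]
By convexity and $\Phi'<-\log\sigma$, we have $0\le\mathcal H\le C\jp^2|h|$, with $C$ depending only on the equilibrium. Use \eqref{ent}, the conservation laws, and the identity
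\[
\Phi'(f)\nabla\cdot(bF(f))=\nabla\cdot\big(b(F(f)\Phi'(f)-f)\big)+3\rho f .
\]
They give $\partial_t\int\mathcal H\rd p+\nabla_x\cdot\int p\mathcal H\rd p+\mathscr D\le0$. The flux is integrable by the claim. Hence
\begin{equation}\label{H}
\iint\mathcal H(t)\rd x\rd p+\int_0^t\!\!\int\mathscr D\rd x\rd s\le C\lambda\ell^3 .
\end{equation}
From here on, constants depend only on $\phi$ and the equilibrium.

\step{Step 2. The mass stays concentrated.} Choose $\theta_1\in(\log\sigma,\theta_0)$. Bound $\Phi(f)$ below by its tangent at $(e^{|p|^2/4+\theta_1}-\sigma)^{-1}$. This shows that
\[
e(t,x):=\int\jp^2f\rd p\le C\Big(1+\int\mathcal H\rd p\Big).
\]
Let $\chi(x)$ be a cutoff equal to one on the $x$-support of $\phi$, and let $\Omega$ be the support of $\chi(\cdot/\ell)$. By \eqref{H}, $\int_\Omega e\rd x\le C\lambda\ell^3$. The continuity equation gives $\ddt\int\chi(x/\ell)\rho\rd x\ge-C\lambda\ell^2$. So $\int_\Omega\rho\rd x\ge c\lambda\ell^3$ for $t\le c_0\ell$.

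By Chebyshev's inequality, for suitable $c_1,C_1$, half of this mass lies in
\[
\Omega'=\{x\in\Omega:\ \rho\ge c_1\lambda,\ e\le C_1\rho\}.
\]
At a point of $\Omega'$, the region $|p|^2\ge4C_1$ carries mass at most $\rho/4$. For small $c_2$, so does the region where $|p|^2\le4C_1$ and $f\le c_2\lambda$. Lemma \ref{dense} applies with $N=c_2\lambda$ and gives
\[
\int\mathscr D\rd x\ge c\log^2\lambda\int_{\Omega'}\rho^2\rd x\ge c\lambda^2\ell^3\log^2\lambda\qquad(t\le\min\{T,c_0\ell\}).
\]

\step{Step 3. Conclusion.} By \eqref{H}, $\min\{T,c_0\ell\}\le C/(\lambda\log^2\lambda)$. Since $\ell\ge1/\lambda$, the minimum must be $T$ when $\lambda$ is large. If $\|\jp^mf(t)\|_{L^\infty}$ stayed bounded along a sequence $t\to T_{\max}$, Proposition \ref{local} would extend the solution beyond $T_{\max}$.
\end{proof}

\appendix

\section{Details of the local existence argument}\label{app}

\subsection{Compactness}

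\begin{lemma}\label{cpt}
Let $f^n$ be solutions on $[0,T]$ with values in $\cK_M$, and let $h^n(0)\rightharpoonup h_0$ in $L^2_k$. A subsequence converges almost everywhere to a function $f$ that meets Definition \ref{def}, except that \eqref{ent} is only asserted for test functions vanishing near $t=0$. There is no exception if the data converge strongly.
\end{lemma}

\begin{proof}
By \eqref{L2} and \eqref{heq}, $\sT h^n=\nabla\cdot G^n$ with $G^n$ bounded in $L^2$. So a subsequence of $h^n$ converges weakly in $L^2_k$, uniformly in time. By \eqref{avg}, its velocity averages converge in $L^2_{\rm loc}$. The tail bound then gives $\rho^n\to\rho$ in $L^1_{\rm loc}$.

Fix $\lambda>0$ and a bounded set of $(t,x)$. Where $\rho>\lambda$, \eqref{sub} gives $A^n\ge c_\lambda$ outside a set whose measure tends to zero. Where $A^n\ge c_\lambda$, $f^n$ differs from its mollification in $p$ at scale $r$ by at most $C_\lambda r$ in $L^2$, and the mollifications converge strongly. Where $\rho\le\lambda$, we have $\int|f^n-f|\rd p\le\rho^n+\rho$. Letting $n\to\infty$, $r\to0$, and $\lambda\to0$ proves strong convergence in $L^1_{\rm loc}$.

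Along a further subsequence, $f^n$ and, by Lemma \ref{fields}, its fields converge almost everywhere. So does $b^n/\sqrt{A^n}$, which is locally bounded and tends to zero where $\rho=0$, by \eqref{sub}. Finally, $\sqrt{A^n}\nabla h^n=\nabla(\sqrt{A^n}h^n)$ converges weakly to $\sqrt A\nabla h$. We can now pass to the limit in the equation and, by lower semicontinuity, in \eqref{ent}.
\end{proof}

\subsection{Construction of the local solution}

\begin{proof}[Proof of Proposition \ref{local}]
Put $f^n=\cF$ for $t<0$ and $f^n(0)=f_0$. Let $(\rho,A,\rho u)$ be the fields of $f^n(t-1/n)$, and set
\[
A^n=A+\frac1n,\qquad b^n=\Big(\rho+\frac1n\Big)p-\rho u .
\]
On successive intervals of length $1/n$ we solve
\[
\sT h^n=\nabla\cdot\big(A^n\nabla h^n+b^nh^n+\sigma b^n(\tilde f^2-\cF^2)+(b^n-A^np)\mu\big),
\]
where $\tilde f$ is the truncation of $f^n=\cF+h^n$ to $[0,2M\jp^{-m}]$. The truncated term is globally Lipschitz in $L^2_k$. So the linear theory of Section \ref{s2} and Picard iteration give a solution on each interval.

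As long as the delayed profiles lie in $\cK_{2M}$, we have $|b^n|\le C\sqrt{A^n}\jp$, and
\[
\sT f^n=A^n\Delta f^n+(b^n+b')\cdot\nabla f^n+c'f^n,\qquad|b'|\le C\sqrt{A^n},\quad|c'|\le C .
\]
The proof of Lemma \ref{comp} applies, with $h^n\in L^\infty_tL^2$ in place of boundedness. It gives $0\le f^n\le Me^{Ct}\jp^{-m}$. The truncation is therefore inactive up to a time $T_0(M)$. For fermions, the second barrier in Lemma \ref{comp}(a) then applies as well. By induction, $f^n$ has values in $\cK_{2M}$ on $[0,T_0]$.

Estimate \eqref{L2} holds uniformly in $n$, because the terms $1/n$ cancel in $b^n-A^np$. The proof of Lemma \ref{cpt} applies to $f^n$, since strong convergence is not affected by the time shift $1/n$. The limit is a solution.
\end{proof}

\end{document}
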